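\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\hp}{{\mathcal{H}^+}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{A short proof of the topological characterisation of holomorphic parabolic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In~\cite{LR1}, Le Roux showed that a germ of orientation preserving planar homeomorphism fails the linking property of Gambaudo and P\'ecou exactly when it is conjugate to a contraction, a dilatation or a holomorphic parabolic germ. We give a shorter proof, which requires no decomposition into petals and sectors. A connectedness argument shows that the two basins of the fixed point have finitely many components. Outside the first two cases, this yields a solution of the Abel equation $w\circ f=w+1$ on a whole punctured neighbourhood of the fixed point, and a root of $1/w$ is the required conjugacy.
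\end{abstract}

\section{Introduction}

We identify the plane with $\bbC$, and write $\hp$ for the group of its orientation preserving homeomorphisms fixing $0$. Consider an orbit that comes very close to $0$ and then moves away. Near a saddle, such an excursion can take an arbitrarily long time. Near a parabolic point it cannot: the duration is bounded as soon as the endpoints are kept away from $0$. The following definition, taken from~\cite{LR1}, describes the second behaviour.

\begin{defi}
A map $f\in\hp$ has the \emph{short trip property} if $0$ has a neighbourhood $V$ such that to each neighbourhood $W$ of $0$ one can associate an integer $N_W>0$ with
\[
x,f(x),\dots,f^n(x)\in V \quad\text{and}\quad x,f^n(x)\notin W
\qquad\Longrightarrow\qquad n<N_W .
\]
\end{defi}

We call $f,g\in\hp$ \emph{locally conjugate} if $g=\varphi f\varphi^{-1}$ near $0$ for some $\varphi\in\hp$. By the Schoenflies theorem, it is enough to define $\varphi$ near $0$. The short trip property survives when $V$ is shrunk, so it is invariant under local conjugacy. It is also invariant under $f\mapsto f^{-1}$.

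\begin{defi}
A map $f\in\hp$ is \emph{parabolic} if it is holomorphic near $0$, its derivative at $0$ is a root of unity, and no iterate $f^n$ with $n\geq1$ is the identity near $0$.
\end{defi}

Our purpose is to give a new proof of the main result of~\cite{LR1}.

\begin{theo}[Le Roux]\label{theo.main}
A map $f\in\hp$ has the short trip property if and only if it is locally conjugate to $z\mapsto\frac12z$, to $z\mapsto2z$, or to a parabolic homeomorphism.
\end{theo}

In the third case the proof produces the explicit model
\begin{equation}\label{eq.model}
z\longmapsto\lambda z\,(1+z^\ell)^{-1/\ell},\qquad \ell\geq1,\quad\lambda^\ell=1 .
\end{equation}
Thus the short trip property holds for only countably many local conjugacy classes. Neither the Leau--Fatou flower theorem nor Camacho's classification~\cite{Cam} is needed to see this.

The negation of the short trip property is the \emph{linking property}, which Gambaudo and P\'ecou~\cite{GP} used to reprove Naishul's theorem. While generalising that theorem, Gambaudo, Le Calvez and P\'ecou~\cite{GLP} showed that a germ with short trips is a contraction or a dilatation, unless $0$ lies in arbitrarily small non-trivial invariant continua. Theorem~\ref{theo.main} settles the remaining case. It is one of the motivations for the local rotation set studied in~\cite{LR2}.

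The only earlier proof we know is that of~\cite{LR1}. It works with the \emph{intersection} of the local stable and unstable sets. Some components of this intersection are selected by a minimal decomposition of a curve around $0$. They are shown to accumulate at $0$ by means of a Hausdorff limit of crosscuts, and are then enlarged so as to become periodic. One goes on to construct petals and sectors, to determine their cyclic order, to conjugate an iterate of $f$ to a model, and finally to pass from this iterate to $f$.

Here the stable and unstable basins are studied \emph{separately}, and all these steps disappear. Each basin has finitely many components (lemma~\ref{lem.finite}), and therefore carries a topological Fatou coordinate. The two coordinates can be made to agree on small orbits (lemma~\ref{lem.match}), and together they define a covering map near $0$. The number of petals, their cyclic order and the way $f$ permutes them never have to be discussed, because they are encoded in this covering.

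Several ingredients are borrowed. Lemma~\ref{lem.orbits} is essentially the lemma of~\cite[\S3.1]{LR1}. The filling of Jordan curves, the pigeonhole argument for periodicity and the use of Ker\'ekj\'art\'o's translation theorem also have counterparts in that paper. Fatou coordinates and their transition maps come from the holomorphic theory of \'Ecalle and Voronin~\cite{Ec,Vo}, where it is classical that a germ is conjugate to the model when these coordinates glue together. All the dynamical statements we use are proved below.

\section{Dynamics of the model germs}

We write $\bbC^*=\bbC\setminus\{0\}$. Besides covering theory and invariance of domain, we rely on the following standard facts of surface topology (see~\cite{AS,Mo,New}).
\begin{itemize}
\item A connected open subset of the plane that contains the inside of each of its Jordan curves is simply connected, and hence homeomorphic to the plane.
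\item (Schoenflies.) An embedding of a closed disc in the plane extends to a homeomorphism of the plane. In the sphere, a pair of disjoint closed topological discs, each with a marked interior point, can be sent to any other such pair by an orientation preserving homeomorphism.
\item A connected orientable surface without boundary is homeomorphic to the cylinder $\bbC/\bbZ$ if its fundamental group is $\bbZ$, and to the torus if this group is $\bbZ^2$.
\end{itemize}

\subsection{Translations and contractions}

Both parts of the next statement go back to Ker\'ekj\'art\'o~\cite{Ke1,Ke2}.

\begin{prop}\label{prop.classical}
Let $g\in\hp$, and let $U\subset\bbC^*$ be a connected open set such that $g(U)=U$ and $g^n\to0$ uniformly on compact subsets of $U$ as $n\to+\infty$.
\begin{enumerate}
\item If $U$ is simply connected, there is an orientation preserving homeomorphism $w:U\to\bbC$ with $w\circ g=w+1$.
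\item If $U\cup\{0\}$ is open and simply connected, then $g$ is locally conjugate to $z\mapsto\frac12z$.
\end{enumerate}
\end{prop}

\begin{proof}
A compact subset of $U$ meets only finitely many of its iterates. Hence $S=U/g$ is a connected orientable surface, and $U\to S$ is an infinite cyclic covering.

In the first case $\pi_1(S)=\bbZ$. A homeomorphism $S\to\bbC/\bbZ$ lifts to a homeomorphism $w:U\to\bbC$ with $w\circ g=w\pm1$. We correct the sign with $z\mapsto-z$ and the orientation with $z\mapsto\bar z$.

In the second case $U$ is a punctured plane and $g$ acts trivially on $\pi_1(U)=\bbZ$. So $\pi_1(S)=\bbZ^2$ and $S$ is a torus. The covering, with its generator $g$, is determined by a surjection $\bbZ^2\to\bbZ$, and the linear automorphisms of the torus act transitively on such surjections. Comparing with the covering $\bbC^*\to\bbC^*/(z\sim\frac12z)$, we get a homeomorphism $\varphi:U\to\bbC^*$ with $\varphi\circ g=\frac12\varphi$. It sends the end $0$ of $U$ to the end $0$ of $\bbC^*$, since these are the ends to which positive orbits converge. Set $\varphi(0)=0$, and compose with $z\mapsto\bar z$ if necessary.
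\end{proof}

\subsection{Parabolic homeomorphisms and the Abel equation}

We shall recognise parabolic germs by the following criterion.

\begin{prop}\label{prop.abel}
Let $f\in\hp$. Let $w$ be an orientation preserving local homeomorphism from a punctured neighbourhood of $0$ to $\bbC$, such that $w(x)\to\infty$ as $x\to0$ and $w\circ f=w+1$ near $0$. Then $f$ is locally conjugate to a parabolic homeomorphism given near $0$ by~\eqref{eq.model}.
\end{prop}

The map $w$ will be glued from two pieces. The next statement says that, in the topological category, their transition maps are no obstruction.

\begin{prop}\label{prop.extension}
Let $q,M>0$, and let $h:\{|\im z|\geq M\}\to\bbC$ be a continuous map such that
\begin{enumerate}
\item $h$ is injective and orientation preserving on each of the two half-planes;
\item $h(z+q)=h(z)+q$;
\item $|\im h(z)|\to\infty$ as $|\im z|\to\infty$.
\end{enumerate}
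Then there is an orientation preserving homeomorphism $H$ of $\bbC$ that commutes with $z\mapsto z+q$ and equals $h$ wherever $|\im z|$ is large enough.
\end{prop}

Both propositions are proved in section~\ref{sec.proofs}.

\subsection{Short trips for the models}

We now prove the ``if'' part of theorem~\ref{theo.main}. It suffices to find a continuous function $v:\bbC^*\to\bbR$ and a closed disc $V$ centred at $0$ such that $v\circ f-v\geq\frac12$ on $V\setminus\{0\}$. Indeed, an orbit segment in $V$ with endpoints outside $W$ then has length at most $4\sup_{V\setminus W}|v|<\infty$.

For $z\mapsto\frac12z$ and $z\mapsto2z$, take $v=-\log|z|$ and $v=\log|z|$ respectively. If $f$ is parabolic, some iterate has the form $f^q(z)=z+az^{\ell+1}+O(z^{\ell+2})$ with $a\neq0$ and $\ell\geq1$. The function $u(z)=-1/(\ell az^\ell)$ satisfies $u\circ f^q-u=1+O(z)$. So we may take $v=\re\sum_{j=0}^{q-1}u\circ f^j$, with $V$ small.

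\section{Proof of the theorem}

In this section $f\in\hp$ has the short trip property on a neighbourhood $V$. After conjugating by a homothety, the closed unit disc $D$ satisfies $D\cup f(D)\cup f^{-1}(D)\subset V$. For $0<r\leq1$, let $N_r\geq2$ be an integer associated with $W=\{|z|<r\}$. Then:
\begin{equation}\label{eq.trip}
\text{if } n\geq N_r \text{ and } f(x),\dots,f^{n-1}(x)\in D, \text{ then } |x|<r \text{ or } |f^n(x)|<r.
\end{equation}
We define the \emph{stable basin} and the size of a positive orbit by
\[
B^s=\{x\in\bbC^* : f^n(x)\to0 \text{ as } n\to+\infty\},\qquad m^s(x)=\sup_{n\geq0}|f^n(x)| .
\]
Let $B^u$ and $m^u$ be the corresponding objects for $f^{-1}$, and let $m=\max(m^s,m^u)$ be the size of the full orbit. Both basins are invariant, and the sets $\{m^s\leq r\}$ are closed. Whatever we prove for $B^s$ holds for $B^u$, with $f$ replaced by $f^{-1}$.

\subsection{Orbits}

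\begin{lemma}\label{lem.orbits}~
\begin{enumerate}
\item If $x\neq0$ and $m^s(x)\leq1$, then $x\in B^s$.
\item The set $B^s$ is open, and $f^n\to0$ uniformly on its compact subsets. In particular $m^s$ is continuous on $B^s$.
\item $\min(m^s(x),m^u(x))\to0$ as $x\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\rho\leq1$ let $A_\rho=\{x : |x|\geq\rho,\ m^s(x)\leq1\}$. If $x\in A_\rho$ and $0<r\leq\rho$, then~\eqref{eq.trip} gives $|f^n(x)|<r$ for all $n\geq N_r$. So $f^n\to0$ uniformly on $A_\rho$, and item~1 follows.

Let $x\in B^s$. To prove item~2 near $x$ we may replace $x$ by an iterate, and so assume $m^s(x)<1$. Choose $0<\rho<|x|$. Every $y$ close to $x$ satisfies $|y|>\rho$ and $f^n(y)\in D$ for $0\leq n\leq N_\rho$. The positive orbit of $y$ then stays in $D$, since its first exit would contradict~\eqref{eq.trip}. Thus $A_\rho$ is a neighbourhood of $x$, which gives item~2.

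Fix $0<r\leq1$. If $x$ is close to $0$, then $|f^n(x)|<r$ for $|n|\leq N_r$. The orbit of $x$ cannot leave $\{|z|<r\}$ in both directions of time, since the segment between the two first exits would contradict~\eqref{eq.trip}. This gives item~3.
\end{proof}

\subsection{Periodicity of the components}

The following observation is the key to the proof.

\begin{lemma}\label{lem.finite}
The basin $B^s$ has finitely many connected components.
\end{lemma}

\begin{proof}
The set $K=\{x : |x|=1,\ m^s(x)\leq1\}$ is a compact subset of the open set $B^s$, so it meets finitely many components. We claim that, for every component $U$, infinitely many of the iterates $f^n(U)$ meet $K$. Two of these iterates must then coincide. Hence every component is periodic and its cycle contains a component meeting $K$, and the lemma follows.

To prove the claim, let $k$ be any integer so large that
\[
F=\{y\in f^k(U) : m^s(y)\leq1\}
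\]
is non-empty. The set $\{m^s\leq1\}\setminus\{0\}$ is closed in $\bbC^*$ and contained in $B^s$, and $f^k(U)$ is closed in $B^s$. So $F$ is closed in $\bbC^*$. Since $F$ is bounded and $\bbC^*$ is connected, $F$ is not open. As $m^s$ is continuous on the open set $f^k(U)$, some $y\in F$ must satisfy $m^s(y)=1$. This supremum is attained, because the positive orbit of $y$ tends to $0$. Thus $f^j(y)\in K$ for some $j\geq0$, and $f^{k+j}(U)$ meets $K$.
\end{proof}

\subsection{Construction of the Fatou coordinates}

For the rest of this section we assume that $f$ is locally conjugate neither to $z\mapsto\frac12z$ nor to $z\mapsto2z$.

A \emph{Fatou coordinate} on one of the two basins is a map $w$ from this basin to $\bbC$ that satisfies $w\circ f=w+1$ and restricts, on each component, to an orientation preserving homeomorphism onto $\bbC$. By lemma~\ref{lem.finite}, \emph{a Fatou coordinate is a proper map}. To define one, it suffices to choose a component $U$ in each cycle and an orientation preserving homeomorphism $w:U\to\bbC$ with $w\circ f^q=w+q$, where $q$ is the period of $U$. The formula $w(f^j(x))=w(x)+j$ then extends $w$ to the cycle.

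\begin{lemma}\label{lem.fatou}
There exist Fatou coordinates $w^s$ on $B^s$ and $w^u$ on $B^u$.
\end{lemma}

\begin{proof}
Let $\gamma\subset B^s$ be a Jordan curve, bounding a closed disc $\Delta$. A round disc that contains $f^n(\gamma)$ also contains $f^n(\Delta)$. Hence $f^n\to0$ uniformly on $\Delta$, and $\Delta\subset B^s\cup\{0\}$.

Suppose that $0\in\Delta$. Then $0$ is interior to $\Delta$, so $B^s\cup\{0\}$ is open and each of its compact subsets lies in one of the discs $f^{-n}(\Delta)\subset B^s\cup\{0\}$. This set is therefore connected and simply connected. By item~2 of proposition~\ref{prop.classical}, $f$ is locally conjugate to $z\mapsto\frac12z$, which we have excluded.

Thus $\Delta\subset B^s$ for every $\gamma$, and every component $U$ of $B^s$ is simply connected. If $U$ has period $q$, we apply item~1 of proposition~\ref{prop.classical} to $f^q$ and multiply the resulting map by $q$. This provides $w^s$. For $w^u$, take the opposite of the map obtained in the same way from $f^{-1}$.
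\end{proof}

\begin{lemma}\label{lem.size}
For $x\in B^s$, we have $|\im w^s(x)|\to\infty$ if and only if $m(x)\to0$. The same holds for $w^u$ on $B^u$.
\end{lemma}

\begin{proof}
Both quantities are constant along orbits. If $|\im w^s(x)|\leq M$, then the orbit of $x$ meets the set
\[
\{y\in B^s : 0\leq\re w^s(y)\leq1,\ |\im w^s(y)|\leq M\},
\]
which is a compact subset of $\bbC^*$. So $m(x)$ has a positive lower bound depending only on $M$.

Conversely, let $0<r\leq1$ and $m(x)>r$. The last point of the orbit of $x$ with modulus at least $r$ lies in
\[
\{y : |y|\geq r,\ m^s(f(y))\leq r\},
\]
which is a compact subset of $B^s$. So $|\im w^s(x)|$ has an upper bound depending only on $r$.
\end{proof}

\subsection{Construction of the local conjugacy}

By lemma~\ref{lem.orbits}, both coordinates are defined at every $x$ with $0<m(x)\leq1$.

\begin{lemma}\label{lem.match}
One can choose $w^u$ and $0<r\leq1$ so that $w^u=w^s$ on $\{0<m<r\}$.
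\end{lemma}

\begin{proof}
Start with any $w^u$, and let $U$ be a component of $B^u$, of period $q$. By lemma~\ref{lem.size}, for $M$ large we have $m\leq1$ on the two sets $\{x\in U : \pm\im w^u(x)\geq M\}$. These sets are connected, so each of them lies in a single component of $B^s$. The transition map
\[
h=w^s\circ(w^u|_U)^{-1}
\]
is therefore defined on $\{|\im z|\geq M\}$ and satisfies hypotheses~1 and~2 of proposition~\ref{prop.extension}. Hypothesis~3 follows from lemma~\ref{lem.size}, applied to $w^u$ and then to $w^s$.

Let $H$ be given by the proposition. Replace $w^u$ on $U$ by $H\circ w^u$, and extend it to the cycle of $U$ as before. The new coordinate equals $w^s$ at the points of $U$ where the old $|\im w^u|$ is large. By lemma~\ref{lem.size}, these include all the points of $U$ where $m$ is small enough. Since $m$ is invariant and both coordinates solve $w\circ f=w+1$, the same is true on the whole cycle. We repeat this for each of the finitely many cycles.
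\end{proof}

We can now conclude. By lemma~\ref{lem.orbits}, the sets
\[
O^s=\{0<m^s<r\}\subset B^s\qquad\text{and}\qquad O^u=\{0<m^u<r\}\subset B^u
\]
are open, and their union is a punctured neighbourhood of $0$. Their intersection is $\{0<m<r\}$. So we may define $w$ to be $w^s$ on $O^s$ and $w^u$ on $O^u$, and $w$ is an orientation preserving local homeomorphism.

Since $w^s$ and $w^u$ are proper, $w(x)\to\infty$ as $x\to0$. If $x\in O^s$ then $f(x)\in O^s$, and if $x\in O^u$ and $|f(x)|<r$ then $f(x)\in O^u$. Hence $w\circ f=w+1$ near $0$. By proposition~\ref{prop.abel}, $f$ is locally conjugate to a parabolic homeomorphism, and theorem~\ref{theo.main} is proved.\qed

\section{Proof of propositions~\ref{prop.abel} and~\ref{prop.extension}}\label{sec.proofs}

\begin{proof}[Proof of proposition~\ref{prop.abel}]
Let $E$ be a closed disc centred at $0$ such that $w$ is defined on $E\setminus\{0\}$, and let $R>\max_{\partial E}|w|$. The set $\{x\in E\setminus\{0\} : |w(x)|>R\}$ is open in $\bbC$. Since $w\to\infty$ at $0$, the map $w$ is a proper local homeomorphism from this set to $\{|z|>R\}$, and hence a finite covering.

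Let $\Omega$ be the component of this set that contains a punctured neighbourhood of $0$, and let $\ell$ be the degree of $w$ on $\Omega$. Up to isomorphism, the only connected covering of $\{|z|>R\}$ of degree $\ell$ is $z\mapsto1/z^\ell$. So there is a homeomorphism $\varphi:\Omega\to\{0<|z|<R^{-1/\ell}\}$ with
\[
w(x)=\frac1{\varphi(x)^\ell}.
\]
It preserves the orientation because $w$ does. With $\varphi(0)=0$ it becomes a continuous injection on the open set $\Omega\cup\{0\}$, so it agrees near $0$ with an element of $\hp$, still denoted by $\varphi$.

Near $0$, the map $g=\varphi f\varphi^{-1}$ satisfies
\[
\frac1{g(z)^\ell}=\frac1{z^\ell}+1 .
\]
The quotient of $g(z)$ by $z(1+z^\ell)^{-1/\ell}$ is thus a continuous function on a punctured disc whose values are $\ell$-th roots of unity. It is a constant $\lambda$, and $g$ has the form~\eqref{eq.model}. In particular $g$ is holomorphic near $0$ and $g'(0)=\lambda$. Finally $1/g^n(z)^\ell=1/z^\ell+n$ near $0$, so no positive iterate of $g$ is locally the identity.
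\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.extension}]
The map $z\mapsto e^{2i\pi z/q}$ identifies $\bbC/q\bbZ$ with the Riemann sphere minus $\{0,\infty\}$. It sends the two half-planes onto $E_0\setminus\{0\}$ and $E_\infty\setminus\{\infty\}$, where $E_0$ and $E_\infty$ are disjoint closed round discs. The map $\hat h$ induced by $h$ is injective on each of these punctured discs: if $z,z'$ lie in the same half-plane and $h(z')=h(z)+nq=h(z+nq)$, then $z'=z+nq$. By hypothesis~3 and connectedness, $\hat h$ tends to $0$ or to $\infty$ at each puncture. So it extends to an orientation preserving embedding of each disc.

By hypothesis~2, $\hat h$ preserves the winding numbers of loops around $0$. An orientation preserving embedding sending $0$ to $\infty$, or $\infty$ to $0$, would change their sign. Hence $\hat h$ fixes $0$ and $\infty$, and after increasing $M$ the discs $\hat h(E_0)$ and $\hat h(E_\infty)$ are disjoint. By the Schoenflies theorem, some orientation preserving homeomorphism of the sphere fixes $0$ and $\infty$ and sends $E_0,E_\infty$ onto these two discs. It lifts to a homeomorphism $k$ of $\bbC$ commuting with $z\mapsto z+q$. It is enough to extend $k^{-1}\circ h$, so we may assume that $h$ maps each half-plane homeomorphically onto itself.

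On the boundary lines we then have $h(x\pm iM)=a_\pm(x)\pm iM$. The maps $a_\pm$ are homeomorphisms of $\bbR$ commuting with $x\mapsto x+q$, so they are increasing. Set $H=h$ on the half-planes, and
\[
H(x+iy)=\frac{M+y}{2M}\,a_+(x)+\frac{M-y}{2M}\,a_-(x)+iy\qquad\text{for }|y|\leq M .
\]
On each horizontal line of the strip this is an increasing bijection commuting with $z\mapsto z+q$. Thus $H$ is a continuous bijection of $\bbC$, hence a homeomorphism, and it has the required properties.
\end{proof}

\end{document}
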